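# Growth rates of automorphisms of Burnside groups

Claude

*Autonomous unpublished manuscript*

*Taux de croissance des automorphismes des groupes de Burnside*

**Abstract.** An outer automorphism of a free group induces one of each free Burnside group of the same rank. We prove that the two have the same growth rate once the exponent is odd and large enough. This answers a question of Coulon and Hilion. We also extend their characterization of the automorphisms that keep infinite order to all torsion-free hyperbolic groups.

**Résumé.** Nous montrons qu'un automorphisme du groupe libre garde son taux de croissance dans les groupes de Burnside libres d'exposant impair assez grand. Pour tout groupe hyperbolique sans torsion, nous déterminons aussi les automorphismes qui restent d'ordre infini dans ses quotients périodiques.

## Introduction

Given a group $G$, write $G^n$ for the subgroup generated by all $n$-th powers. The free Burnside group is $\mathbf B_r(n)=\mathbf F_r/\mathbf F_r^n$. By the theorem of Novikov and Adian [NA68], it is infinite when $r\ge2$ and $n$ is a large odd integer. Since $G^n$ is characteristic, every $\Phi\in\mathrm{Out}(G)$ induces an element $\Phi_n$ of $\mathrm{Out}(G/G^n)$. We are interested in the dynamics of $\Phi_n$.

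Cherepanov [Che05] gave examples where $\Phi_n$ has infinite order. Coulon [Cou13] showed that this happens, for large odd $n$, whenever the mapping torus of $\Phi$ is hyperbolic. He also proved that equality in $G/G^n$ is detected by *elementary moves*, which replace a large power $u^m$ by $u^{m-n}$ [Cou12]. With this criterion, Coulon and Hilion [CH17] established that $\Phi\in\mathrm{Out}(\mathbf F_r)$ keeps infinite order for all large odd $n$ exactly when it grows exponentially. They end their article by asking how the growth rates of $\Phi$ and $\Phi_n$ compare.

Let $\Psi$ be an outer automorphism of a group with a finite generating set $U$. Its *growth rate* is
$$\lambda(\Psi)=\lim_{p\to\infty}\Big(\max_{s\in U}|\psi^p(s)|\Big)^{1/p},\qquad \psi\in\Psi .$$
It depends neither on $U$ nor on $\psi$. Clearly $\lambda(\Phi_n)\le\lambda(\Phi)$.

To see what could go wrong in the other direction, consider the automorphism $\varphi$ of $\mathbf F(a,b,c,d)$ given by $a\mapsto a$, $b\mapsto ba$, $c\mapsto cdbc$, $d\mapsto cd$. Its growth rate is $(3+\sqrt5)/2$, and
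$$\varphi(d)=cd,\qquad \varphi^2(d)=cd\,\mathbf b\,ccd,\qquad \varphi^3(d)=cdbccd\,\mathbf{ba}\,cdbccdbccd .$$
The word $\varphi^p(d)$ contains $ba^{p-2}$, so relations of $\mathbf B_4(n)$ eventually apply to it. They identify subwords that were different, and this might create new large powers. Moreover, knowing that the $\varphi^p(d)$ remain distinct says little about their lengths. One has to exclude every shortcut.

We write $\|\cdot\|$ for the length of a conjugacy class.

**Theorem A.** *Let $\Phi\in\mathrm{Out}(\mathbf F_r)$. There exists $n_0$ such that $\lambda(\Phi_n)=\lambda(\Phi)$ for every odd $n\ge n_0$. If $\lambda(\Phi)>1$, there are moreover $g\in\mathbf F_r$ and $c>0$ such that, in $\mathbf B_r(n)$,*
$$\|\Phi_n^p(g)\|\ge c\,\lambda(\Phi)^p\qquad\text{for all }p\geq0\text{ and all odd }n\ge n_0 .$$

In particular, the conclusion is the same if growth rates are defined with conjugacy classes. Combined with a theorem of Thurston [Thu14], it shows that every weak Perron number is the growth rate of an automorphism of a free Burnside group.

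The threshold has to depend on $\Phi$. Indeed, the product of the twists $a\mapsto ab^n$ and $b\mapsto ba^n$ grows exponentially and acts trivially on $\mathbf B_2(n)$.

Our second result extends the main theorem of [CH17] beyond free groups.

**Theorem B.** *Let $G$ be a torsion-free hyperbolic group and $\Phi\in\mathrm{Out}(G)$. If $\lambda(\Phi)=1$, then $\Phi_n$ has finite order for every $n\geq1$. If $\lambda(\Phi)>1$, then $\Phi_n$ has infinite order for all sufficiently large odd $n$.*

We do not prove the equality of growth rates in this generality.

The strategy is to find a set of words that elementary moves cannot leave. We split $G$ as a free product preserved by $\Phi$ and show that moves only take place inside the factors. This idea is the yellow–red decomposition of [CH17]. There it is applied to a lowest exponential stratum, which is enough for the order but need not carry the growth rate.

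Two further ingredients are needed. First, we bound the powers in a legal path by pulling them back in the free product of the periodic quotients of the factors. This requires no assumption on the dynamics inside the factors. Second, we use a version of the criterion in which the moves end at a *shortest* representative. We derive it from Ol'shanskii's diagrams [Ols91].

**Outline of the article.** Section 1 contains the two criteria. Section 2 describes sets that are stable under elementary moves in a free product. In Section 3 we study train tracks modulo $n$-th powers. The theorems are proved in Section 4.

## 1 Elementary moves

### 1.1 Hyperbolic groups

Let $G$ be a non-elementary torsion-free hyperbolic group, with $\delta$-hyperbolic Cayley graph $X$. For $v\neq1$, let $[v]$ be its translation length. Let $Y_v$ be the $10\delta$-neighbourhood of the union of the geodesics joining its fixed points at infinity.

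A *$(\xi,n)$-elementary move along $v$* replaces $y\in G$ by $v^{-n}y$. It is allowed when the overlap of $[1,y]$ with $Y_v$ is at least $[v^m]$ for some $m\ge n/2-\xi$. Up to a bounded error, this overlap is the length of the part of $[1,y]$ that runs along $Y_v$.

**Theorem 1.1** (Coulon [Cou12]). *There exist $\xi$ and $n_0$ with the following property for all odd $n\ge n_0$. Two elements of $G$ have the same image in $G/G^n$ if and only if sequences of $(\xi,n)$-elementary moves send them to a common element.*

The set $Y_v$ is uniformly close to a line on which $v$ acts as a translation, and stable translation lengths in $G$ are bounded away from zero. Hence there is a constant $C_0$, depending only on $X$ and $\xi$, with the following property.

$(*)$ *If a move along $v$ applies to $y$, there is $z\in G$ within $C_0$ of $Y_v$ such that all the points $v^iz$, $0\le i\le n/2-C_0$, lie within $C_0$ of $[1,y]$.*

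These points are pairwise distinct. So no move applies to a given element once $n$ is large, and we obtain the following.

**Corollary 1.2.** *A non-trivial element of $G$ lies outside $G^n$ for all large odd $n$.*

### 1.2 Reaching a shortest word

Fix a basis of $\mathbf F_r$. A *cyclic word* is a cyclically reduced word, taken up to cyclic shift. A *move of exponent $m$* replaces a cyclic word spelled $u^ms$ by the cyclic reduction of $u^{m-n}s$.

We use the presentation of $\mathbf B_r(n)$ from [Ols91, Chapter 6], for $n$ odd and large. Its relators are $n$-th powers of cyclically reduced words. Diagrams over it are well ordered by their *type*, and removing a cell lowers the type. A diagram of minimal type with given contours is reduced, hence an A-map [Ols91, Lemma 19.4].

A contiguity subdiagram $\Gamma$ of a cell $\Pi$ to a section has contour $p_1q_1p_2q_2$, with $q_1$ on $\Pi$ and $q_2$ on the section. Its *degree* is $\psi=|q_1|/|\partial\Pi|$. There are positive constants $\alpha,\beta,\gamma,\varepsilon,\zeta<1/100$, independent of $n$, for which the following hold.

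1. Consider a reduced disc diagram with at most four sections, or a reduced annular diagram whose sections are its two contours. If it has a cell, then some cell has contiguity subdiagrams to the sections, at most one for each, of total degree greater than $1-\gamma$ [Corollaries 16.1 and 16.2].
2. We have $|p_i|<\zeta|\partial\Pi|$ and $|q_2|>(\psi-2\beta)|\partial\Pi|$ [Lemmas 15.3 and 15.4].
3. A cell of $\Gamma$ has contiguity degree less than $1/2+\alpha$ to $q_1$ [Lemmas 15.1 and 15.8].
4. The subdiagram $\Gamma$ is delimited by two bonds. Either a bond is a $0$-bond, and the corresponding $p_i$ has length zero, or it contains a cell with contiguity degree at least $\varepsilon$ to $q_2$ [§14].

**Proposition 1.3.** *Let $n$ be a large odd integer and $w$ a cyclic word. Let $v$ be a shortest cyclic word conjugate to $w$ in $\mathbf B_r(n)$. Then a sequence of moves of exponent at least $\varepsilon n-1$ sends $w$ to $v$.*

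*Proof.* Let $\Delta$ be an annular diagram of minimal type with contours $w$ and $v$. If $v$ is empty, take a disc diagram with contour $w$ instead. We argue by induction on the type. If $\Delta$ has no cell, then $w=v$.

Otherwise, consider a contiguity subdiagram of degree $\psi$ of a cell $\Pi$ to $v$. Every subword of $v$ is geodesic in $\mathbf B_r(n)$. Comparing $q_2$ with the path that goes around the other side of $\Pi$, and using (2), we get
$$\psi-2\beta<2\zeta+1-\psi .$$
Thus $\psi<1/2+\beta+\zeta$. By (1), some cell therefore has a contiguity subdiagram $\Gamma$ of degree at least $\varepsilon$ to $w$. Choose the cell $\Pi$ and $\Gamma$ so that $\Gamma$ has as few cells as possible.

We follow the proof of [Ols91, Theorem 16.2]. By (4) and minimality, both bonds of $\Gamma$ are $0$-bonds, so its contour is $q_1q_2$. If $\Gamma$ had a cell, then by (1) and (3) one of its cells would have degree greater than $1/2-\alpha-\gamma>\varepsilon$ to $q_2$. This again contradicts minimality. Hence the labels of $q_1$ and $q_2$ are inverse words.

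It follows that $w$ contains $u^m$, where $u^n$ labels $\partial\Pi$ and $m\ge\varepsilon n-1$. Removing $\Pi$ and $\Gamma$ performs a move of exponent $m$ on $w$ and lowers the type. ∎

## 2 Free products

In this section $G=A_1*\dots*A_k*F$, where $F$ is a finitely generated free group. We allow $k=0$.

### 2.1 Trees

By a *tree* we mean a simplicial metric $G$-tree with finitely many orbits of edges and trivial edge stabilizers, whose non-trivial vertex stabilizers are the conjugates of the $A_i$.

The *standard tree* $S$ is the Bass–Serre tree of the following graph of groups. It has a central vertex $o$ with trivial group. For each $i$, an edge of length $1/2$ joins $o$ to a vertex with group $A_i$. For each element of a basis of $F$, a loop of length $1$ is attached at $o$.

A *syllable* is a basis element of $F$, the inverse of one, or a non-trivial element of some $A_i$. The distance from $o$ to $ho$ is the number of syllables in the normal form of $h$.

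**Notation :** Given $n$, let $N$ be the normal closure of $A_1^n\cup\dots\cup A_k^n$. We put
$$\bar A_i=A_i/A_i^n,\qquad \bar G=G/N=\bar A_1*\dots*\bar A_k*F .$$
Note that $N\subset G^n$. For a tree $T$, the quotient $\bar T=T/N$ is again a tree, on which $\bar G$ acts with trivial edge stabilizers. We write $\ell(h)$ for the translation length of $h$ on the tree under consideration.

**Vocabulary :** Let $h$ be loxodromic. A segment *contains $m$ periods* of $h$ if its intersection with the axis of $h$ has length at least $m\,\ell(h)$.

We often use the following fact. If two points of a tree are within $C$ of a subtree, then the segment between them, shortened by $C$ at each end, lies in that subtree.

**Lemma 2.1.** *Let $\psi$ be an automorphism of $G$ preserving the conjugacy class of each $A_i$. Let $f:T\to T'$ be a $\psi$-equivariant Lipschitz map between trees. There is $C\ge1$, independent of $n$, such that the induced map $\bar f:\bar T\to\bar T'$ satisfies the following.*

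1. *The image of $[x,y]$ lies within $C$ of $[\bar fx,\bar fy]$.*
2. *An element $h\in\bar G$ is loxodromic if and only if $\psi(h)$ is, and $C^{-1}\ell(h)\le\ell(\psi h)\le C\ell(h)$.*
3. *The image of the axis of $h$ lies within $C$ of the axis of $\psi(h)$. The preimage of the axis of $\psi(h)$ lies within $C$ of the axis of $h$.*

*Proof.* Send representatives of the vertex orbits of $T'$ to points fixed by the appropriate subgroups. This defines a $\psi^{-1}$-equivariant Lipschitz map $f':T'\to T$. The function $x\mapsto d(x,f'fx)$ is $G$-invariant, hence bounded, and the same holds for $ff'$.

These bounds and the Lipschitz constants pass to the quotients by $N$. So $\bar f$ is a quasi-isometry whose constants do not depend on $n$. The three statements follow from the stability of quasi-geodesics in trees. ∎

### 2.2 Faithful elements

**Definition 2.2.** An element $y\in G$ is *faithful* if none of its syllables lies in $N$. Equivalently, $[o,yo]$ embeds in $\bar S$. An element $h\in\bar G$ is *$M$-aperiodic* if the segment $[\bar o,h\bar o]$ of $\bar S$ contains $M$ periods of no loxodromic element.

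Every element of $\bar G$ has a faithful preimage, obtained by lifting its normal form syllable by syllable.

Suppose first that $G$ is free. We take as its basis a union of bases of the $A_i$ and of $F$. A cyclic word that is not contained in a single $A_i$ decomposes cyclically into syllables. We call it faithful if none of them lies in $N$. In that case its axis in $S$ embeds in $\bar S$.

**Lemma 2.3.** *Assume that $G$ is free. Let $h\in\bar G$ be loxodromic on $\bar S$, with $h^2$ $M$-aperiodic. Let $\mathcal C$ be the set of faithful cyclic words whose image is conjugate to $h$. Then $\mathcal C$ is non-empty, its elements have length at least $\ell(h)$, and it is stable under moves of exponent at least $M+2$.*

*Proof.* A lift of the cyclic normal form of $h$ belongs to $\mathcal C$. Every word of $\mathcal C$ has $\ell(h)$ syllables, which gives the bound on its length. Now let $w\in\mathcal C$ contain $u^m$ with $m\ge M+2$.

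If $u$ lies in some $A_i$, then $u^m$ is part of one syllable. The move replaces this syllable by another one with the same non-trivial image in $\bar A_i$. No further cancellation occurs, so the new word is in $\mathcal C$.

Otherwise $u$ has a cyclic shift $u_1$ such that $u_1^{m-2}$ is a union of whole syllables of $w$. The image of $u_1$ is then loxodromic. After conjugation, a segment of the axis of $h$ of length at most $\ell(h)$ contains $M$ of its periods. This segment has a translate in $[\bar o,h^2\bar o]$, contradicting aperiodicity. ∎

Suppose now that $G$ is non-elementary, torsion-free and hyperbolic. Let $X$ be its Cayley graph for a union of generating sets of the $A_i$ and a basis of $F$.

**Lemma 2.4.** *For every $M$, the following holds for all large $n$. If $h\in\bar G$ is $M$-aperiodic, then the set of its faithful preimages is stable under $(\xi,n)$-elementary moves.*

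*Proof.* Let $y$ be a faithful preimage of $h$ to which a move along $v$ applies. Let $z$ be given by $(*)$, and put $m=\lfloor n/2-C_0\rfloor$.

Assume that $v$ is loxodromic on $S$. The points $zo$ and $v^mzo$ are within $C_0+1$ of $[o,yo]$, and the segment between them contains $m$ periods of $v$. So $[o,yo]$ contains $m-2C_0-2$ periods of $v$. As $[o,yo]$ embeds in $\bar S$, the image of $v$ is loxodromic, and $[\bar o,h\bar o]$ contains as many of its periods. This is impossible for large $n$.

Hence $v$ stabilizes a coset $cA_i$. This coset spans a convex subgraph of $X$, so $Y_v$, and with it every $v^jz$, is uniformly close to it. If $[1,y]$ contained no edge of this subgraph, it would project to a single vertex of it. The distinct points $v^jz$, $0\le j\le m$, would then lie in a ball of bounded radius. This is also impossible for large $n$.

Therefore the normal form of $y$ can be written $c'by'$, with $c'A_i=cA_i$ and $b$ a syllable in $A_i$. We have $v=c'ac'^{-1}$ for some $a\in A_i$, and
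$$v^{-n}y=c'(a^{-n}b)\,y' .$$
The syllables $a^{-n}b$ and $b$ have the same non-trivial image in $\bar A_i$. So $v^{-n}y$ is a faithful preimage of $h$. ∎

## 3 Train tracks

### 3.1 General framework

Let $G$ be a torsion-free hyperbolic group which is a non-trivial free product, and let $\Phi\in\mathrm{Out}(G)$. Choose a maximal proper free factor system among those preserved by a power of $\Phi$. That power is irreducible relative to the system, so the train track theorem applies.

**Theorem 3.1** ([BH92], [CT94], [FM15]). *After replacing $\Phi$ by a positive power, there is a decomposition $G=A_1*\dots*A_k*F$ such that each $A_i$ is a proper free factor whose conjugacy class is fixed by $\Phi$. Moreover there are a tree $T$, an automorphism $\varphi\in\Phi$ and a $\varphi$-equivariant map $f:T\to T$, sending vertices to vertices, such that one of the following holds.*

*(a) The map $f$ is an isometry. We then put $\mu=1$.*

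*(b) The transition matrix of $f$ is irreducible, and there is $\mu>1$ such that each $f^p$ restricts to a homothety of ratio $\mu^p$ on every edge.*

The groups $A_i$ are torsion-free hyperbolic, of smaller rank than $G$. We write $\Phi_i\in\mathrm{Out}(A_i)$ for the restriction of $\Phi$.

**Lemma 3.2.** *We have $\lambda(\Phi)=\max\{\mu,\lambda(\Phi_1),\dots,\lambda(\Phi_k)\}$.*

*Proof.* Each $A_i$ is a retract of $G$, so $\lambda(\Phi)\ge\lambda(\Phi_i)$. In case (b), Lemma 3.3 below gives an element whose translation length is multiplied by $\mu$ at each step. Thus $\lambda(\Phi)\ge\mu$.

Conversely, let $\nu$ be larger than the maximum. In the quotient graph of groups, $f$ acts on the vertex groups by representatives of the $\Phi_i$. It sends each edge to a fixed word in edges and vertex elements.

Apply $f$ repeatedly to a given word, without reducing. After $q$ steps there are $O(\mu^q)$ edges. At the next step each of them creates boundedly many vertex elements, taken from a finite list. At step $p$ these elements have length $O(\nu^{p-q})$. The total length at step $p$ is therefore $O(p\nu^p)$.

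The same estimate applies to the path traced by the base point. Hence $\lambda(\Phi)\le\nu$. ∎

For the rest of this section we assume that (b) holds. A segment is *legal* if every $f^p$ is injective on it. In that case $f^p$ multiplies its length by $\mu^p$.

**Lemma 3.3.** *After passing to a power and changing the representative $\varphi$, there are a point $x$ fixed by $f$ and a loxodromic element $g$ whose axis is legal and contains $x$.*

*Proof.* Fix an oriented edge $e$. By irreducibility, some $f^q(e)$ crosses the orbit of $e$ at least five times, hence at least three times in the same direction. Doubling $q$ if necessary, we may assume that this direction is that of $e$.

Replace $f$ by $f^q$ followed by a translation, so that one of these crossings, neither the first nor the last, is $e$ itself. Then $f$ fixes a point $x$ in the interior of $e$.

Let $ge$ be another of these crossings. The translates of $[x,gx]$ under $\langle g\rangle$ form a line, which is the axis of $g$. All its turns are translates of turns of $f(e)$, so it is legal. ∎

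### 3.2 Legal segments modulo $n$-th powers

We put $\rho_p=f^p([x,g^2x])=[x,\varphi^p(g)^2x]$. Note that $\varphi$ preserves $N$.

**Lemma 3.4.** *For all large odd $n$, every $\rho_p$ embeds in $\bar T$.*

*Proof.* It suffices to check that no turn of $\rho_p$ becomes degenerate in $\bar T$. A turn $(d,d')$ degenerates if and only if $d'=ad$ for some $a\in N$.

Let $Df$ be the map induced by $f$ on directions at vertices. Each turn of $\rho_p$ is the image under some $Df^q$ of a turn of $\rho_0$, or of a turn of $f(e)$ for an edge $e$. Up to translation, there are finitely many such initial turns. Let $(d,d')$ be one of them.

The map $Df$ acts on the finite set of orbits of directions. Let $D$ be the cardinality of this set. If $Df^qd$ and $Df^qd'$ lie in the same orbit for some $q$, then they do for $q=D$. In that case $Df^Dd'=a\,Df^Dd$ for a unique $a\in G$, and $a\ne1$ by legality.

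Whenever $Df^qd'=a_q\,Df^qd$, equivariance gives $a_q=\varphi^{q-D}(a)$. By Corollary 1.2, for large odd $n$ none of the finitely many elements $a$ lies in $N$. Hence no $a_q$ does. ∎

We now take $n$ as in Lemma 3.4 and write $\bar\rho_p$ for the image of $\rho_p$. The map $\bar f$ sends $\bar\rho_{p-1}$ onto $\bar\rho_p$ by a homothety of ratio $\mu$.

**Lemma 3.5.** *There is $M_0$, independent of $n$ and $p$, such that $\bar\rho_p$ contains $M_0$ periods of no loxodromic element of $\bar G$.*

*Proof.* Let $C$ be the constant of Lemma 2.1 for $f$. Let $\eta$ be the minimal length of an edge of $T$, so that loxodromic elements have translation length at least $\eta$. Put
$$R=\mu\Big(C+\frac{2C}{\eta}\Big)+\frac{|\rho_0|}{\eta}+1,\qquad M_0=R+\frac{2C\mu}{(\mu-1)\eta}.$$
Suppose that $\bar\rho_p$ contains $M_0$ periods of $h$. For $0\le i\le p$, let $h_i=\varphi^{i-p}(h)$ and $\ell_i=\ell(h_i)$. Let $J_i$ be the intersection of $\bar\rho_i$ with the axis of $h_i$.

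**Claim.** *If $i\ge1$ and $|J_i|\ge R\ell_i$, then*
$$\ell_i=\mu\ell_{i-1}\qquad\text{and}\qquad\frac{|J_{i-1}|}{\ell_{i-1}}\ge\frac{|J_i|}{\ell_i}-\frac{2C}{\ell_{i-1}} .$$

The preimage of $J_i$ in $\bar\rho_{i-1}$ has length $|J_i|/\mu$ and lies within $C$ of the axis of $h_{i-1}$. Shortening it by $C$ at each end gives a segment $J\subset J_{i-1}$ with
$$|J|=|J_i|/\mu-2C\ge C\ell_i\ge\ell_{i-1}.$$
So $J$ contains two points $y$ and $h_{i-1}y$, at distance $\ell_{i-1}$. Their images $\bar fy$ and $h_i\bar fy$ lie on the axis of $h_i$, at distance $\mu\ell_{i-1}$. Thus $\ell_i=\mu\ell_{i-1}$. Dividing the formula for $|J|$ by $\ell_{i-1}$ proves the claim.

We apply the claim for $i=p,p-1,\dots$ in turn. The lengths $\ell_i$ that we meet form a geometric progression of ratio $\mu$, and they are all at least $\eta$. So the losses $2C/\ell_{i-1}$ add up to at most $M_0-R$.

The hypothesis of the claim therefore holds at every step, and we reach $|J_0|\ge R\ell_0>|\rho_0|$. This is absurd. ∎

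**Proposition 3.6.** *There are $c>0$ and $M$ with the following property for all large odd $n$. Let $g_p$ be the image of $\varphi^p(g)$ in $\bar G$. Then $g_p$ has translation length at least $c\mu^p$ on $\bar S$. The elements $g_p^2$ are $M$-aperiodic and pairwise distinct.*

*Proof.* The midpoint of $\bar\rho_p=[\bar x,g_p^2\bar x]$ is $g_p\bar x$. So $g_p$ is loxodromic on $\bar T$, with translation length $\mu^p\ell(g)$. In particular the $g_p^2$ are distinct.

Choose an equivariant Lipschitz map $\theta:S\to T$ with $\theta(o)=x$, and let $C$ be the constant of Lemma 2.1 for $\theta$. Point (2) of that lemma gives the bound on the translation length in $\bar S$.

Suppose that $[\bar o,g_p^2\bar o]$ contains $m$ periods of $h$, where $m$ is an integer. It then contains points $y$ and $h^my$ of the axis of $h$. Their images under $\bar\theta$ are within $C$ both of $\bar\rho_p$ and of the axis of $h$ in $\bar T$. Hence $\bar\rho_p$ contains $m-2C/\eta$ periods of $h$. By Lemma 3.5, any integer $M\ge M_0+2C/\eta$ has the required property. ∎

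## 4 Burnside groups

### 4.1 Free groups

*Proof of Theorem A.* We always have $1\le\lambda(\Phi_n)\le\lambda(\Phi)$. So it suffices to assume $\lambda(\Phi)>1$ and to prove the lower bound on $\|\Phi_n^p(g)\|$. This bound is unaffected, up to the value of $c$, by a change of basis or by passing to a power of $\Phi$.

We argue by induction on $r$. Since $\lambda(\Phi)>1$, we have $r\ge2$, and Theorem 3.1 applies. By Lemma 3.2 there are two cases.

Assume that $\lambda(\Phi)=\lambda(\Phi_i)$ for some $i$. The retraction $\mathbf F_r\to A_i$ induces a retraction $\mathbf B_r(n)\to\bar A_i$. For a basis adapted to the decomposition, it does not increase the length of conjugacy classes. The bound thus follows from the induction hypothesis for $\Phi_i$.

Assume now that $\lambda(\Phi)=\mu>1$. Let $g$, $c$ and $M$ be as in Proposition 3.6. Take $n$ odd and large enough for Propositions 1.3 and 3.6, with $\varepsilon n-1\ge M+2$.

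Let $\mathcal C_p$ be the set of faithful cyclic words whose image in $\bar G$ is conjugate to $g_p$. Pick $w\in\mathcal C_p$. Since $N\subset\mathbf F_r^n$, the word $w$ represents the conjugacy class $\Phi_n^p(g)$ of $\mathbf B_r(n)$. Let $v$ be a shortest cyclic word representing this class.

By Proposition 1.3, $v$ is obtained from $w$ by moves of exponent at least $M+2$. By Lemma 2.3, these moves stay in $\mathcal C_p$, and
$$\|\Phi_n^p(g)\|=|v|\ge\ell(g_p)\ge c\mu^p=c\,\lambda(\Phi)^p. \qquad ∎$$

**Remark :** If $n'$ divides $n$, the projection $\mathbf B_r(n)\to\mathbf B_r(n')$ is equivariant and $1$-Lipschitz. Theorem A therefore holds for every exponent with a sufficiently large odd divisor.

### 4.2 Hyperbolic groups

We need a classical property of pseudo-Anosov maps.

**Lemma 4.1.** *Let $H$ be the fundamental group of a compact hyperbolic surface and $\Psi\in\mathrm{Out}(H)$ a pseudo-Anosov class. After passing to a power, there are $\psi\in\Psi$ and $g\in H$ such that $|\psi^p(g)|$ grows exponentially and the following holds. For every $D$ there is $M$ such that, if $u\ne1$ and $z,uz,\dots,u^mz$ all lie within $D$ of a geodesic $[1,\psi^p(g)]$ of $H$, then $m\le M$.*

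*Proof.* We use the standard properties of the invariant foliations [FLP79]. After passing to a power, a lift of the pseudo-Anosov homeomorphism fixes a regular point $x$ of the universal cover, together with both halves of its unstable leaf $L$. Let $\psi$ be the corresponding automorphism.

By minimality of the foliation, there is $g\neq1$ such that a stable segment joins $gx$ to a point $y\ne x$ of $L$. Stable segments are contracted. So $\psi^p(g)x$ stays at bounded distance from the $p$-th iterate of $y$, which moves along $L$ exponentially fast. Since $L$ is a quasi-geodesic, it is enough to prove the last assertion for $L$.

A Markov partition codes $L$ by a non-periodic word generated by a primitive substitution. Two leaves that remain at bounded distance along an interval have the same code there, except in bounded neighbourhoods of its ends.

If $z,\dots,u^mz$ are close to $L$, we apply this to $L$ and $uL$. The code of $L$ then contains a power whose exponent is $m$ minus a bounded amount. By Mossé's theorem [Mos92], the powers occurring in such a word have bounded exponent. ∎

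*Proof of Theorem B.* We may replace $\Phi$ by a positive power. Inner automorphisms of $G/G^n$ have finite order. So $\Phi_n$ has infinite order as soon as a representative of it has an infinite orbit.

We argue by induction on the rank of $G$. The cyclic case is clear.

**Case 1:** *$G$ is a non-trivial free product.* We apply Theorem 3.1 and use Lemma 3.2 to distinguish three situations.

Suppose that $\lambda(\Phi_i)>1$ for some $i$. If a power of $\Phi_n$ were inner, the retraction $G/G^n\to\bar A_i$ would show that the same power of $(\Phi_i)_n$ is inner. By induction this fails for large odd $n$.

Suppose that $\mu>1$, and let $n$ be odd and large. Choose a faithful preimage $y_p$ of the element $g_p^2$ of Proposition 3.6. It has the same image as $\varphi^p(g^2)$ in $G/G^n$. By Lemma 2.4, every element obtained from $y_p$ by elementary moves is again a preimage of $g_p^2$.

The $g_p^2$ are distinct, so for $p\ne q$ no moves can send $y_p$ and $y_q$ to a common element. By Theorem 1.1, the orbit of $g^2$ in $G/G^n$ is infinite.

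Suppose finally that $\lambda(\Phi)=1$, and let $n$ be arbitrary. Then $f$ is an isometry, and after passing to a power it acts trivially on the quotient graph. By induction, a further power acts trivially on every $\bar A_i$. This power sends each edge $e$ of the graph of groups of $\bar G$ to a word $aeb$, with $a$ and $b$ in the vertex groups.

Its $n$-th power sends $e$ to $a^neb^n=e$. Thus $\Phi$ has finite order in $\mathrm{Out}(\bar G)$, hence also in $\mathrm{Out}(G/G^n)$.

**Case 2:** *$G$ is one-ended.* We combine the description of $\mathrm{Out}(G)$ by the JSJ decomposition [Sel97, Lev05] with the Nielsen–Thurston classification. After passing to a power, one of the following holds.

- $\Phi$ is a product of commuting Dehn twists of a splitting over cyclic subgroups.
- A representative $\varphi$ of $\Phi$ preserves a quasi-convex subgroup $H$, which is the fundamental group of a compact hyperbolic surface, and it acts on $H$ as a pseudo-Anosov class.

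In the first situation $\lambda(\Phi)=1$. The class $\Phi^n$ twists by $n$-th powers, so it is trivial on $G/G^n$.

In the second, we may assume that $\varphi$ restricts to the automorphism $\psi$ of Lemma 4.1. Let $g$ be the element given by that lemma. Since $H$ is quasi-convex, $\lambda(\Phi)>1$. Moreover each geodesic $[1,\varphi^p(g)]$ of $G$ is uniformly close to the corresponding geodesic $\gamma_p$ of $H$.

Assume that a move along $v$ applies to $\varphi^p(g)$. By $(*)$, there is $z$ such that the points $v^iz$, $0\le i\le n/2-C_0$, lie within a uniform distance $C$ of $\gamma_p\subset H$. The cosets $v^{-i}H$ therefore all meet the ball of radius $C$ about $z$.

Let $d_0$ be the cardinality of this ball. For large $n$, two of the first $d_0+1$ cosets coincide, so $u=v^d$ belongs to $H$ for some $1\le d\le d_0$. Choose $z'\in H$ within $C$ of $z$. For $0\le j\le(n/2-C_0)/d_0$, the points $u^jz'$ lie within $2C$ of $\gamma_p$ in $G$. They thus lie within a uniform distance $D$ of $\gamma_p$ in $H$.

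By Lemma 4.1, this bounds $n$ independently of $p$ and $v$. Hence for large odd $n$, no elementary move applies to any $\varphi^p(g)$. These elements are pairwise distinct in $G$, and by Theorem 1.1 they remain so in $G/G^n$. Thus $\Phi_n$ has infinite order. ∎

## References

[BH92] M. Bestvina, M. Handel. Train tracks and automorphisms of free groups. *Ann. of Math.* 135 (1992).

[Che05] E. A. Cherepanov. Free semigroup in the group of automorphisms of the free Burnside group. *Comm. Algebra* 33 (2005).

[CT94] D. J. Collins, E. C. Turner. Efficient representatives for automorphisms of free products. *Michigan Math. J.* 41 (1994).

[Cou12] R. Coulon. A criterion for detecting trivial elements of Burnside groups. arXiv:1211.4267.

[Cou13] R. Coulon. Outer automorphism groups of free Burnside groups. *Comment. Math. Helv.* 88 (2013).

[CH17] R. Coulon, A. Hilion. Growth and order of automorphisms of free groups and free Burnside groups. *Pacific J. Math.* (2017).

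[FLP79] A. Fathi, F. Laudenbach, V. Poénaru. Travaux de Thurston sur les surfaces. *Astérisque* 66–67 (1979).

[FM15] S. Francaviglia, A. Martino. Stretching factors, metrics and train tracks for free products. *Illinois J. Math.* 59 (2015).

[Lev05] G. Levitt. Automorphisms of hyperbolic groups and graphs of groups. *Geom. Dedicata* 114 (2005).

[Mos92] B. Mossé. Puissances de mots et reconnaissabilité des points fixes d'une substitution. *Theoret. Comput. Sci.* 99 (1992).

[NA68] P. S. Novikov, S. I. Adian. Infinite periodic groups I, II, III. *Izv. Akad. Nauk SSSR Ser. Mat.* 32 (1968).

[Ols91] A. Yu. Ol'shanskii. *Geometry of Defining Relations in Groups.* Kluwer, 1991.

[Sel97] Z. Sela. Structure and rigidity in (Gromov) hyperbolic groups and discrete groups in rank 1 Lie groups II. *Geom. Funct. Anal.* 7 (1997).

[Thu14] W. P. Thurston. Entropy in dimension one. In *Frontiers in Complex Dynamics*, Princeton University Press, 2014.
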